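\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\HOM}{\textup{\textsc{Hom}}}
\newcommand{\FUN}{\textup{\textsc{Fun}}}
\newcommand{\CAT}{\textup{\textsc{Cat}}}
\newcommand{\SpanTwo}{\textup{\textsc{Span}}_2(C,E)_{P,I}}
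\newcommand{\badj}{{(I,P)\textup{-badj}}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\bM}{\mathbb M}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the universality of span 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cnossen, Lenz, and Linskens showed that the $(\infty,2)$-category of iterated
spans in an $\infty$-category $C$ receives the universal $(I,P)$-biadjointable
functor from $C^\op$. This is the universal property behind the construction of
6-functor formalisms. We give a short proof of their theorem in its full
generality. It consists of the Yoneda lemma and repeated use of a single
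relative Kan extension, which we compute by a calculus of fractions.
\end{abstract}

\maketitle

\section{Introduction}

A 6-functor formalism is encoded by a functor out of an $\infty$-category
$\Span(C,E)$ of spans $x\leftarrow u\to y$ whose right leg lies in a class $E$.
In examples one starts with much less: a functor on $C^\op$ recording the
pullbacks $f^*$, together with classes $I$ of `open immersions' and $P$ of
`proper maps' such that every $e\in E$ can be written as $e=pi$. Following
Deligne \cite{Deligne}, one wants to set $e_!=p_*i_\sharp$, where $i_\sharp$ is
left adjoint to $i^*$ and $p_*$ is right adjoint to $p^*$. That this can be done
coherently is a theorem of Liu--Zheng \cite{LZ} and Mann
\cite[Proposition~A.5.10]{Mann}.

Gaitsgory and Rozenblyum \cite{GR} proposed to obtain such extensions from
universal properties of $(\infty,2)$-categories of spans. For a single class of
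maps, such a property was established by Macpherson \cite{Mac} and Stefanich
\cite{Ste}. The case of two classes was settled by Cnossen, Lenz, and Linskens
\cite{CLL}. They use a version $\SpanTwo$ of Haugseng's $(\infty,2)$-category of
iterated spans \cite{Hau}. Its 1-morphisms are those of $\Span(C,E)$, and a
2-morphism from $x\leftarrow u\to y$ to $x\leftarrow v\to y$ is a span
$u\leftarrow w\to v$ over $x$ and $y$ with left leg in $P$ and right leg in $I$.

\subsection*{Main result}
The purpose of this article is to give a simpler proof of their main theorem.
The terminology is recalled in Definition~\ref{def:badj}.

\begin{thmx}[{\cite[Theorem~A]{CLL}}]\label{thm:A}
Let $I,P\subset E\subset C$ be wide subcategories of an $\infty$-category $C$.
Assume the following:
\begin{enumerate}
\item Both $I$ and $P$ are left cancellable and closed under base change.
\item Each map in $E$ is of the form $pi$ with $i\in I$ and $p\in P$.
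\item Each map in $I\cap P$ is $n$-truncated for some $n$ depending on the map.
\end{enumerate}
Then the inclusion $h\colon C^\op\to\SpanTwo$ is $(I,P)$-biadjointable, and for
every $(\infty,2)$-category $\bD$ the restriction
\[
h^*\colon\FUN(\SpanTwo,\bD)\longrightarrow\FUN_\badj(C^\op,\bD)
\]
is an equivalence of $(\infty,2)$-categories.
\end{thmx}

The lax monoidal version, and with it the construction of 6-functor formalisms,
is deduced from this in \cite[\S5]{CLL}. We do not repeat that deduction.

\subsection*{Relation to earlier work}
The proof in \cite{CLL} reduces the theorem to the statement that a certain
functor $\Ss_{I,P}\colon C^\op\to\Cat$, built from span categories, is a
\emph{free} biadjointable functor. Freeness is then proved in three different
ways at three stages. The first stage is the universal property of parametrized
spans from the earlier article \cite{CLLpar}, which generalizes a theorem of
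Harpaz \cite{Har}. The second passes to arbitrary generators by parametrized Kan
extension. The third exhibits $\Ss_{I,P}$ as a localization of a free
parametrized completion, using Hinich's criterion for universal localizations
and a criterion for localizations of span categories.

We keep the reduction to freeness, but replace all three stages, including the
input from \cite{CLLpar}, by one statement: Proposition~\ref{prop:step}. It is
proved with ordinary cocartesian fibrations and needs no norm maps, free
completions, or parametrized Kan extensions. The 2-categorical parts of the proof
also become lighter. We do not construct an abstract universal 2-category from
the walking adjunction, and we identify hom functors without Gray tensor products
or companions. No result of \cite{CLL} or \cite{CLLpar} is assumed.

Several ideas are borrowed. Induction on the truncation level by alternating
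left and right Kan extensions is the strategy of \cite{Har} and of
\cite{CLLpar}, where an approach of Yanovski is also credited; compare
\cite[Proposition~C.1]{BH} for finite sets. Cofilteredness of compactifications
goes back to Deligne, and we prove it as in \cite[Proposition~3.39]{CLL}. The
two pullback squares in Lemmas~\ref{lem:admissible} and~\ref{lem:inherit} are
those of \cite[Remark~3.42 and Lemma~3.48]{CLL}. The calculus of fractions is
that of Gabriel--Zisman \cite{GZ}, in the form given by Cisinski
\cite[\S7.2]{Cis}. What is new here is the observation that one such calculus
computes both the passage from one truncation level to the next and the gluing
of $I$ with $P$.

The only other related proof we know of is due to Carmeli, Kapon, and Nissan
\cite{CKN}, who use internal higher algebra to establish a universal property of
$\SpanTwo$ under $\Span(C,E)$. This is a different statement. It needs no
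factorizations, but it assumes that all maps in $I$ and $P$ are truncated, and it
takes the functor on $\Span(C,E)$ as given.

\subsection*{Strategy and outline}
In Section~\ref{sec:badj} we reduce Theorem~\ref{thm:A} to freeness by the
Yoneda lemma.

Section~\ref{sec:free} proves freeness. For suitable $P'\subset P$, we extend
functors from $\Ss_{I,P'}$ to $\Ss_{I,P}$ by relative right Kan extension. The
limit computing the value at a map $e$ is indexed by a complicated category.
However, the diagram inverts all changes of compactification, and once these are
inverted, any compactification $e=pi$ is an initial object. The limit is
therefore given by Deligne's formula $p_*i_\sharp$. Applying this step and its
dual repeatedly leads from the Yoneda lemma to the general case.

In Section~\ref{sec:span} we read off from the definition of $\SpanTwo$ that its
hom functors are the $\Ss_{I,P}$, which completes the proof.

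\subsection*{Conventions}
From now on `category' means $(\infty,1)$-category and `2-category' means
$(\infty,2)$-category. We write $\Hom$ for mapping spaces, $\HOM$ for hom
categories, and $\CAT$ for the 2-category of categories. We enlarge the universe
when needed. A wide subcategory $N$ is \emph{closed under base change} if
pullbacks of maps in $N$ along arbitrary maps exist and lie in $N$. It is
\emph{left cancellable} if $g,gf\in N$ implies $f\in N$; in this case every
section of a map in $N$ lies in $N$.

We freely use basic category theory as in \cite{HTT}, the calculus of mates, and
the 2-categorical Yoneda lemma \cite{Hin}. The facts we need about span
categories and relative Kan extensions are stated where they are used.

\section{Universal biadjointable functors}\label{sec:badj}

In this section $I,P\subset C$ are wide subcategories closed under base change.
We recall biadjointability and show that universality can be checked on hom
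functors.

\subsection{Biadjointability}
Throughout the article, we label pullback squares in $C$ as follows:
\begin{equation}\label{eq:square}
\begin{tikzcd}
c'\arrow[r,"j"]\arrow[d,"q"'] & b'\arrow[d,"p"]\\
c\arrow[r,"i"'] & b\rlap.
\end{tikzcd}
\end{equation}

\begin{definition}\label{def:badj}
Let $F\colon C^\op\to\bD$ be a functor to a 2-category, and write $f^*=F(f)$.
\begin{enumerate}
\item $F$ is \emph{left $I$-adjointable} if $i^*$ has a left adjoint $i_\sharp$
for all $i\in I$, and the Beck--Chevalley map $j_\sharp q^*\to p^*i_\sharp$ is
invertible for each square \eqref{eq:square} with $i\in I$.
\item $F$ is \emph{right $P$-adjointable} if $p^*$ has a right adjoint $p_*$ for
all $p\in P$, and the Beck--Chevalley map $i^*p_*\to q_*j^*$ is invertible for
each square \eqref{eq:square} with $p\in P$.
\item $F$ is \emph{$(I,P)$-biadjointable} if it satisfies (1) and (2), and if
for each square \eqref{eq:square} with $i\in I$ and $p\in P$ the \emph{double
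Beck--Chevalley map} $i_\sharp q_*\to p_*j_\sharp$ is invertible. This is the
map adjoint to $p^*i_\sharp q_*\simeq j_\sharp q^*q_*\to j_\sharp$.
\end{enumerate}
A natural transformation $\alpha$ between such functors is \emph{left
$I$-adjointable} if the Beck--Chevalley maps $i_\sharp\alpha\to\alpha i_\sharp$
for $i\in I$ are invertible. It is \emph{right $P$-adjointable} if the maps
$\alpha p_*\to p_*\alpha$ for $p\in P$ are invertible, and
\emph{$(I,P)$-biadjointable} if both hold. The biadjointable functors and
transformations span a locally full sub-2-category $\FUN_\badj(C^\op,\bD)$ of
$\FUN(C^\op,\bD)$.
\end{definition}

\begin{remark}\label{rmk:dual}
The definition is self-dual. Indeed, the adjunctions and condition (1) give an
equivalence
$\Hom(i_\sharp q_*,p_*j_\sharp)\simeq\Hom(q^*q_*,j^*j_\sharp)$, which sends
$\theta$ to
\[
q^*q_*\xrightarrow{\ \eta\ }q^*i^*i_\sharp q_*\xrightarrow{\ \theta\ }
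q^*i^*p_*j_\sharp\simeq j^*p^*p_*j_\sharp\xrightarrow{\ \varepsilon\ }j^*j_\sharp .
\]
The double Beck--Chevalley map corresponds to $q^*q_*\to\id\to j^*j_\sharp$.
This characterization is unchanged if we reverse 2-morphisms and exchange
$(i,j)$ with $(p,q)$. In particular, $\Xx\colon C^\op\to\CAT$ is
$(I,P)$-biadjointable if and only if its pointwise opposite $\Xx^\op$ is
$(P,I)$-biadjointable.
\end{remark}

\begin{remark}\label{rmk:postcompose}
Let $h\colon C^\op\to\bS$ be biadjointable. Any 2-functor preserves adjunctions
and mates. Moreover, for a natural transformation of 2-functors out of $\bS$,
the mate of the naturality square at $h(i)$ or $h(p)$ is the naturality
equivalence at the corresponding adjoint. Restriction along $h$ therefore
defines a 2-functor $h^*\colon\FUN(\bS,\bD)\to\FUN_\badj(C^\op,\bD)$. We call
$h$ \emph{universal} if this is an equivalence for all $\bD$.
\end{remark}

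\subsection{A recognition principle}
We write $\Fun^{I,P}(\Xx,\Yy)$ for the hom categories of
$\FUN_\badj(C^\op,\CAT)$.

\begin{definition}
A biadjointable functor $\Xx\colon C^\op\to\CAT$ is \emph{free} on an object
$x\in\Xx(a)$ if evaluation at $x$ is an equivalence
$\Fun^{I,P}(\Xx,\Yy)\to\Yy(a)$ for every biadjointable
$\Yy\colon C^\op\to\CAT$.
\end{definition}

The following is one direction of \cite[Theorem~2.18]{CLL}. We prove it
directly, without knowing beforehand that a universal functor exists.

\begin{proposition}\label{prop:recognition}
Let $h\colon C^\op\to\bS$ be biadjointable and essentially surjective. If
$\HOM_\bS(ha,h(-))$ is free on $\id_{ha}$ for every $a\in C$, then $h$ is
universal.
\end{proposition}

\begin{proof}
First let $\bD=\CAT$ and put $\bM=\FUN_\badj(C^\op,\CAT)$. Define a 2-functor
$R\colon\bM\to\FUN(\bS,\CAT)$ by
\[
R(\Yy)(x)=\Fun^{I,P}\big(h^*\HOM_\bS(x,-),\Yy\big).
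\]
The Yoneda lemma and the effect of $h^*$ on hom categories give a natural map
$H\to Rh^*H$. Restriction along $\Hom_{C^\op}(a,-)\to\HOM_\bS(ha,h(-))$ gives a
natural map $h^*R\Yy\to\Yy$. The second map is evaluation at $\id_{ha}$, so it
is an equivalence by freeness. At $x=ha$, the first map is a section of this
evaluation, so it is an equivalence too. As $h$ is essentially surjective, $R$
is inverse to $h^*$.

For general $\bD$, put $\widehat\bD=\FUN(\bD^\op,\CAT)$. By currying,
$h^*\colon\FUN(\bS,\widehat\bD)\to\FUN(C^\op,\widehat\bD)$ is obtained by
applying $\FUN(\bD^\op,-)$ to the locally full inclusion
$\FUN(\bS,\CAT)\simeq\bM\subset\FUN(C^\op,\CAT)$, so it is again a locally full
inclusion. Since $h$ is essentially surjective, a 2-functor $\bS\to\widehat\bD$
lands in the full sub-2-category $\bD$ as soon as its restriction does. Hence
$h^*\colon\FUN(\bS,\bD)\to\FUN(C^\op,\bD)$ is a locally full inclusion, with the
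following image. A functor $F$ lies in it if and only if each $\HOM_\bD(d,F(-))$
is biadjointable and each 1-morphism $d'\to d$ induces a biadjointable
transformation. A transformation $\alpha$ between such functors lies in it if and
only if each $\HOM_\bD(d,\alpha)$ is biadjointable.

By Remark~\ref{rmk:postcompose}, biadjointable functors and transformations
satisfy these conditions, and everything in the image is biadjointable.
\end{proof}

\section{Free biadjointable functors}\label{sec:free}

This section contains the main argument: the identification of the free
biadjointable functor on one object.

\begin{convention}
A pair $(I,P)$ of wide subcategories of $C$ is \emph{suitable} if both are left
cancellable and closed under base change, and the class $E$ of composites $pi$
with $i\in I$ and $p\in P$ is closed under composition. Then $E$ is also closed
under base change. The condition on $E$ is automatic if one of $I$ and $P$
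contains the other. We fix an object $a\in C$.
\end{convention}

For a suitable pair, we will define a functor $\Ss_{I,P}\colon C^\op\to\Cat$ in
Construction~\ref{cons:S}. The objects of $\Ss_{I,P}(b)$ are the spans
$a\leftarrow u\to b$ with right leg in $E$, and we write $1_a\in\Ss_{I,P}(a)$
for the identity span. Our goal is the following result, which is
\cite[Theorem~3.7]{CLL}.

\begin{theorem}\label{thm:free}
If $(I,P)$ is suitable and every map in $I\cap P$ is truncated, then $\Ss_{I,P}$
is the free $(I,P)$-biadjointable functor on $1_a$.
\end{theorem}

\subsection{Biadjointability in terms of fibrations}
We call functors $\Xx\colon C^\op\to\Cat$ \emph{$C$-categories} and natural
transformations between them \emph{$C$-functors}. We identify $\Xx$ with its
cocartesian unstraightening $\pi\colon\Xx\to C^\op$, so that $C$-functors are
the functors over $C^\op$ preserving cocartesian edges. An edge $X\to X'$
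\emph{over} a map $p\colon b'\to b$ of $C$ has source in $\Xx(b)$ and target in
$\Xx(b')$, and it amounts to a map $p^*X\to X'$.

Recall that if $\psi$ is a cartesian edge, then $\varphi$ is cartesian if and
only if $\psi\varphi$ is, and that cartesian edges over equivalences are
invertible. The three conditions of Definition~\ref{def:badj} translate as
follows.

\begin{enumerate}[(F1)]
\item Let $\Xx$ be right $P$-adjointable. An edge $X\to X'$ over $p\in P$ is
cartesian if and only if the adjoint map $X\to p_*X'$ is invertible. So
cartesian lifts over $P$ exist, and a $C$-functor between two such
$C$-categories is right $P$-adjointable if and only if it preserves them.

\item Let $\Xx$ be right $P$-adjointable, and consider a commutative square
\[
\begin{tikzcd}
X\arrow[r]\arrow[d] & X'\arrow[d]\\
Z\arrow[r] & Z'
\end{tikzcd}
\]
over \eqref{eq:square}, with $p\in P$ and $i$ arbitrary. Suppose that $X\to X'$
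is cartesian over $p$ and that $X'\to Z'$ is cocartesian over $j$. Then $X\to Z$
is cocartesian if and only if $Z\to Z'$ is cartesian. Indeed, the composite
$i^*X\to Z\to q_*Z'$ is the Beck--Chevalley equivalence.

\item Let $\Xx$ be left $I$-adjointable, and consider \eqref{eq:square} with
$i\in I$. An edge $\varphi\colon X\to X'$ over $q$ yields an edge
$i_\sharp\varphi\colon i_\sharp X\to j_\sharp X'$ over $p$, given by
$p^*i_\sharp X\simeq j_\sharp q^*X\to j_\sharp X'$. If $\Xx$ is also right
$P$-adjointable and $p\in P$, then the double Beck--Chevalley condition says
precisely that $i_\sharp\varphi$ is cartesian whenever $\varphi$ is.
\end{enumerate}

The next lemma is the only computation with mates that the extension argument
requires.

\begin{lemma}\label{lem:transfer}
Let $F\colon\Xx\to\Yy$ be a $C$-functor, where $\Xx$ is left $I$-adjointable and
$\Yy$ is $(I,P)$-biadjointable. Consider \eqref{eq:square} with $i\in I$ and
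$p\in P$, and let $\varphi\colon X\to X'$ be an edge over $q$. Assume that
$F\varphi$ is cartesian and that the Beck--Chevalley map
$\beta_{X'}\colon j_\sharp FX'\to Fj_\sharp X'$ is invertible. Then
$\beta_X\colon i_\sharp FX\to Fi_\sharp X$ is invertible if and only if
$F(i_\sharp\varphi)$ is cartesian.
\end{lemma}

\begin{proof}
Identify $p^*F\simeq Fp^*$ and $q^*F\simeq Fq^*$, and consider the diagram
\[
\begin{tikzcd}
p^*i_\sharp FX\arrow[d,"p^*\beta_X"'] &
j_\sharp q^*FX\arrow[l,"\sim"']\arrow[r]\arrow[d,"\beta_{q^*X}"] &
j_\sharp FX'\arrow[d,"\beta_{X'}"]\\
Fp^*i_\sharp X & Fj_\sharp q^*X\arrow[l,"\sim"']\arrow[r] & Fj_\sharp X'\rlap.
\end{tikzcd}
\]
The left square commutes since mates are compatible with pasting, and the right
square commutes by naturality. Thus
$F(i_\sharp\varphi)\circ\beta_X\simeq\beta_{X'}\circ i_\sharp(F\varphi)$. The
right-hand side is cartesian by (F3), and the claim follows.
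\end{proof}

\subsection{Construction of the universal example}\label{subsec:example}
An \emph{adequate triple} is a category $K$ with wide subcategories of
\emph{backward} and \emph{forward} maps, such that pullbacks of backward maps
along forward maps exist and both classes are stable under these pullbacks. Let
$\Tw[m]$ be the poset of pairs $(k\le l)$ in $[m]$, with a map
$(k\le l)\to(k'\le l')$ whenever $k\le k'\le l'\le l$. Such a map is backward if
$k=k'$ and forward if $l=l'$. A functor out of $\Tw[m]$ is \emph{cartesian} if
it preserves pullbacks of backward maps along forward maps.

The category $\Span(K)$ is the complete Segal space whose $m$-simplices are the
cartesian functors $\Tw[m]\to K$ preserving backward maps and forward maps. We
use the following facts from \cite[\S2 and Proposition~4.9]{HHLN}. The
construction is functorial and preserves products. Exchanging the two classes
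replaces $\Span(K)$ by its opposite. The opposite of the backward subcategory and
the forward subcategory are naturally wide subcategories of $\Span(K)$, and in
this order they form an orthogonal factorization system.

\begin{construction}\label{cons:S}
Let $(I,P)$ be suitable. Let $\Ee$ be the category of diagrams
$a\leftarrow u\to b$ in $C$ with $a$ fixed and $u\to b$ in $E$. We denote its
objects by $(u\to b)$ and carry the map to $a$ along silently. The projection to
$b$ is a cartesian fibration $\Ee\to C$. Declare a map in the fiber $\Ee_b$ to be
backward if it lies in $P$ and forward if it lies in $I$. This makes $\Ee_b$ an
adequate triple, functorially in $b\in C^\op$, and we set
\[
\Ss_{I,P}(b)=\Span(\Ee_b).
\]

The \emph{gap map} of a morphism $(u'\to b')\to(u\to b)$ in $\Ee$ is the induced
map $u'\to u\times_bb'$. Let $\Kk\subset\Ee$ be the wide subcategory of
morphisms with gap map in $P$. This is the cartesian unstraightening of the
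backward subcategories of the $\Ee_b$, so $\Kk^\op$ is a wide subcategory of the
total category of $\Ss_{I,P}$. We call its edges \emph{backward}.

Let $\Sigma\subset\Ee$ consist of the morphisms $(u\to b')\to(u\to b)$ that are
equivalences on $u$ and have $b'\to b$ in $P$. The gap map of such a morphism is
a section of $u\times_bb'\to u$, which lies in $P$, so $\Sigma\subset\Kk$. We
call the corresponding backward edges of $\Ss_{I,P}$ \emph{$\Sigma$-edges}.
\end{construction}

\begin{lemma}\label{lem:S}
The $C$-category $\Ss_{I,P}$ is $(I,P)$-biadjointable, with $i_\sharp$ and $p_*$
given by postcomposition. Its cartesian edges over $P$ are precisely the
$\Sigma$-edges. For a square \eqref{eq:square} with $i\in I$ and $p\in P$, the
operation $i_\sharp$ takes the $\Sigma$-edge given by $(u\to c')\to(u\to c)$ to
the one given by $(u\to b')\to(u\to b)$.
\end{lemma}

\begin{proof}
For $e\colon c\to b$ in $E$, postcomposition $e_!\colon\Ee_c\to\Ee_b$ is left
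adjoint to $e^*$, and both are maps of adequate triples. The counit
$u\times_bc\to u$ is a base change of $e$, and the unit $u\to u\times_bc$ is a
section of a base change of $e$. All their naturality squares are pullbacks.

If $e\in I$, the unit and counit are thus maps of adequate triples out of
$\Ee_c\times[1]$ and $\Ee_b\times[1]$, where $0\to1$ is forward. They induce
transformations on span categories. The triangle composites are invertible, as
one sees on components, so $\Span(e_!)\dashv\Span(e^*)$. If $e\in P$, we regard
$0\to1$ as backward instead. The induced transformations then point the other
way and give $\Span(e^*)\dashv\Span(e_!)$. In both cases the Beck--Chevalley
maps are given by the pasting equivalences for pullbacks, so they are
invertible.

For $p\colon b'\to b$ in $P$, the counit $p^*p_*\to\id$ at $(u\to b')$ is the
backward map given by $u\to u\times_bb'$. By (F1), this identifies the cartesian
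edges over $P$ with the $\Sigma$-edges. The description of $i_\sharp$ holds
because the two gap maps agree under $u\times_cc'\simeq u\times_bb'$. By (F3),
it implies the double Beck--Chevalley condition.
\end{proof}

If $(I',P')$ is suitable with $I'\subset I$ and $P'\subset P$, then
$\Ss_{I',P'}$ is a subcategory of $\Ss_{I,P}$. The adjunctions just constructed
restrict to it, so the inclusion is $(I',P')$-biadjointable.

\begin{lemma}\label{lem:Sigma}
The wide subcategory $\Sigma\subset\Kk$ is left cancellable and closed under
base change.
\end{lemma}

\begin{proof}
Left cancellability is inherited from $P$. Let $f\colon(w\to b')\to(u\to b)$ be
in $\Kk$ and let $(u\to d)\to(u\to b)$ be in $\Sigma$. Their componentwise
pullback is $(w\to d')$ with $d'=b'\times_bd$. The map $w\to d'$ is the
composite
\[
w\longrightarrow u\times_bb'\simeq u\times_dd'\longrightarrow d'
\]
of the gap map of $f$ and a base change of $u\to d$, so it lies in $E$. The
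projection to $(w\to b')$ lies in $\Sigma$. The projection to $(u\to d)$ has the
same gap map as $f$, so it lies in $\Kk$.

Finally, the gap map of a composite $gf$ is the gap map of $f$ followed by a
base change of that of $g$. Hence $\Kk\subset\Ee$ is left cancellable, and our
pullback in $\Ee$ is also a pullback in $\Kk$.
\end{proof}

\subsection{A calculus of fractions}
The next lemma will compute all our Kan extensions. For a subcategory
$\Kk'\subset\Kk$ and an object $X\in\Kk$, we write
$\Kk'_{/X}=\Kk'\times_\Kk\Kk_{/X}$, and similarly for undercategories.

\begin{lemma}\label{lem:fractions}
Let $\Kk$ be any category, and let $\Sigma\subset\Kk$ be a left cancellable wide
subcategory closed under base change. Let $\Kk'\subset\Kk$ be a subcategory with
the following properties:
\begin{enumerate}[\upshape(K1)]
\item Every map in $\Sigma$ between objects of $\Kk'$ belongs to $\Kk'$.
\item Every object of $\Kk$ receives a map in $\Sigma$ from an object of $\Kk'$.
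\item For every map $f\colon Y\to Z$ in $\Kk$ between objects of $\Kk'$, there
is a map $\sigma\colon Y'\to Y$ in $\Sigma$ such that $f\sigma$ belongs to
$\Kk'$.
\end{enumerate}
Let $\kappa\colon X_0\to X$ be a map in $\Sigma$ with $X_0\in\Kk'$, and let
$\Phi\colon(\Kk'_{/X})^\op\to\Spc$ invert the maps in $\Sigma$. Then the
projection $\lim\Phi\to\Phi(\kappa)$ is an equivalence.
\end{lemma}

\begin{proof}
The assumptions pass to $\Kk_{/X}$, so we may assume that $X$ is terminal. Put
$W=\Sigma\cap\Kk'$. It suffices to show that $X_0$ is terminal in
$\Kk'[W^{-1}]$.

Fix $Y\in\Kk'$, and let $J\subset\Kk_{/Y}$ be the full subcategory of maps
$Y'\to Y$ in $\Sigma$. All morphisms of $J$ lie in $\Sigma$, so $J$ has finite
limits. Let $J'\subset J$ be the full subcategory where $Y'\in\Kk'$. A finite
diagram in $J'$ has a cone in $J$, and by (K2) its vertex can be replaced by an
object of $J'$. Thus $J'$ is cofiltered. The same argument applies to $J'_{/Y'}$
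for every $Y'\in J$, so $J'^\op\subset J^\op$ is cofinal. By (K1), $J'$ is a
diagram in $W$. Define functors $M\colon\Kk\to\Spc$ and $M'\colon\Kk'\to\Spc$ by
\[
M(Z)=\colim_{Y'\in J^\op}\Hom_\Kk(Y',Z),\qquad
M'(Z)=\colim_{Y'\in J'^\op}\Hom_{\Kk'}(Y',Z).
\]

The space $M(Z)$ is the classifying space of $J\times_\Kk\Kk_{/Z}$. For
$Z'\to Z$ in $\Sigma$, the functor
$J\times_\Kk\Kk_{/Z'}\to J\times_\Kk\Kk_{/Z}$ has the right adjoint
$Y'\mapsto Y'\times_ZZ'$. Hence $M$ inverts $\Sigma$.

By cofinality, the map $M'(Z)\to M(Z)$ for $Z\in\Kk'$ is a filtered colimit of
inclusions of path components. It is surjective on path components by (K3), so
it is an equivalence. In particular, $M'$ inverts $W$.

If $G\colon\Kk'\to\Spc$ inverts $W$, then
$\Hom(M',G)\simeq\lim_{Y'\in J'}G(Y')\simeq G(Y)$, because $G$ inverts all maps
of the weakly contractible category $J'$. So $M'$ is the functor corepresented
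by $Y$ on $\Kk'[W^{-1}]$, and we conclude that
\[
\Hom_{\Kk'[W^{-1}]}(Y,X_0)\simeq M'(X_0)\simeq M(X_0)\simeq M(X)\simeq|J|\simeq *.
\qedhere
\]
\end{proof}

\subsection{The extension step}
We now come to the statement that drives the induction.

\begin{proposition}\label{prop:step}
Let $(I,P)$ and $(I,P')$ be suitable pairs with $P'\subset I\cap P$. Assume that
one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $P'=I\cap P$.
\item $I=P$, and every section of a map in $P$ belongs to $P'$.
\end{enumerate}
Then for every $(I,P)$-biadjointable $C$-category $\Yy$, restriction is an
equivalence
\[
\Fun^{I,P}(\Ss_{I,P},\Yy)\xrightarrow{\ \sim\ }\Fun^{I,P'}(\Ss_{I,P'},\Yy).
\]
\end{proposition}

For the rest of this subsection we fix these data and write $\Aa=\Ss_{I,P'}$ and
$\Bb=\Ss_{I,P}$ for the total categories. The symbols $\Kk$ and $\Sigma$ refer
to the pair $(I,P)$. Let $\Kk'\subset\Kk$ be the subcategory of objects
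$(u\to b)$ in $I$ and morphisms with gap map in $P'$. Thus $\Kk'^\op$ consists
of the backward edges of $\Aa$. The following lemma is the only place where the
two cases are treated separately.

\begin{lemma}\label{lem:K}
The subcategory $\Kk'\subset\Kk$ satisfies \textup{(K1)--(K3)}.
\end{lemma}

\begin{proof}
Property (K2) is the factorization of a map in $E$ as $pi$.

In case (a), the gap map of a morphism between objects of $\Kk'$ lies in $I$ by
left cancellability. So $\Kk'$ is full, and (K1) and (K3) are clear.

In case (b), (K1) holds since the gap map of a morphism in $\Sigma$ is a section
of a map in $P$. For (K3), precompose a morphism $(w\to b)\to(v\to c)$ with the
map $(w=w)\to(w\to b)$, which lies in $\Sigma$. The gap map $w\to v\times_cw$ of
the composite is again a section of a map in $P$.
\end{proof}

\begin{lemma}\label{lem:coinitial}
For every $X\in\Bb$, the inclusion $(\Kk'_{/X})^\op\to\Aa_{X/}$ has a right
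adjoint. In particular, restriction along it does not change limits.
\end{lemma}

\begin{proof}
Call an edge of $\Bb$ \emph{forward} if it is, up to equivalence, a forward map
in a fiber. Every edge factors as a backward edge followed by a forward one.
These two classes are orthogonal: after cocartesian transport, a lifting problem
becomes one in a single fiber, and transport preserves backward maps. So they
form a factorization system on $\Bb$. In particular, a map between two backward
edges out of $X$ is backward, and $(\Kk'_{/X})^\op$ is the full subcategory of
$\Aa_{X/}$ spanned by the backward edges.

Given $X\to Y$ with $Y\in\Aa$, factor it as $X\to Z\to Y$. Since $I$ is closed
under composition, the object $Z$ and the forward edge $Z\to Y$ belong to $\Aa$.
Let $X\to Z'$ be backward with $Z'\in\Aa$. By orthogonality, every map $Z'\to Y$
under $X$ lifts uniquely to a map $Z'\to Z$ under $X$. This lift is the backward
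part of $Z'\to Y$, so it belongs to $\Aa$ if and only if $Z'\to Y$ does. Thus
$Y\mapsto Z$ is the desired right adjoint.
\end{proof}

Consider functors $\Aa\to\Yy$ or $\Bb\to\Yy$ over $C^\op$ that need not preserve
cocartesian edges. We call such a functor \emph{admissible} if it sends every
$\Sigma$-edge in its domain to a cartesian edge.

\begin{lemma}\label{lem:Kan}
Restriction is an equivalence from the category of admissible functors
$\Bb\to\Yy$ to the category of admissible functors $\Aa\to\Yy$.
\end{lemma}

\begin{proof}
\emph{Step 1: the relative limits.} Let $F\colon\Aa\to\Yy$ be admissible, let
$X\in\Bb(b)$, and let $\kappa\colon X\to X_0$ be a $\Sigma$-edge with
$X_0\in\Aa$. Such an edge exists by (K2). The image in $C^\op$ of the diagram
$\Aa_{X/}\to\Yy$ induced by $F$ has a tautological cone with vertex $b$.

For $y\in\Yy$ and $g\colon\pi y\to b$ in $C^\op$, define
$\Phi_{y,g}\colon\Aa_{X/}\to\Spc$ by sending $X\to Z$ to the fiber of
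\[
\Hom_\Yy(y,FZ)\longrightarrow\Hom_{C^\op}(\pi y,\pi Z)
\]
over the composite $\pi y\to b\to\pi Z$. A lift of the tautological cone with
vertex $\bar y\in\Yy(b)$ is a point of $\lim\Phi_{\bar y,\id}$. By definition,
it is a \emph{$\pi$-limit} if for all $(y,g)$ it identifies the space of lifts
$y\to\bar y$ of $g$ with $\lim\Phi_{y,g}$.

As $F$ is admissible, $\Phi_{y,g}$ inverts $\Sigma$-edges. By
Lemmas~\ref{lem:Sigma}--\ref{lem:coinitial}, we therefore have
\[
\lim\Phi_{y,g}\xrightarrow{\ \sim\ }\Phi_{y,g}(\kappa).
\]
So a lift of the cone amounts to a single edge $\bar y\to FX_0$ over
$\pi\kappa$, and it is a $\pi$-limit if and only if this edge is cartesian. In
particular, a $\pi$-limit exists by (F1).

\emph{Step 2: the Kan extension.} We use the dual of
\cite[Proposition~4.3.2.15]{HTT}. For a category $\Mm$ over $C^\op$ and a full
subcategory $\Mm_0$, it says that restriction is an equivalence between
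\begin{itemize}
\item the functors $\Mm\to\Yy$ over $C^\op$ that exhibit their value at each
$X\in\Mm$ as a $\pi$-limit of their restriction to $(\Mm_0)_{X/}$, and
\item the functors $\Mm_0\to\Yy$ over $C^\op$ for which all these $\pi$-limits
exist.
\end{itemize}
The condition is automatic for $X\in\Mm_0$.

Since $\Aa\subset\Bb$ need not be full, we apply this to a mapping cylinder. Let
$\Mm\subset\Bb\times[1]$ be the subcategory consisting of $\Bb\times\{0\}$, of
$\Mm_0=\Aa\times\{1\}$, and of all edges from the former to the latter. The
projection $\Mm\to\Bb$ is right adjoint to the full inclusion of
$\Bb\times\{0\}$, so it is a localization at the edges $(A,0)\to(A,1)$.

By Step~1, admissible functors on $\Mm_0$ are equivalent to functors
$\Mm\to\Yy$ over $C^\op$ that are admissible on $\Mm_0$ and send each
$\Sigma$-edge $(X,0)\to(X_0,1)$ to a cartesian edge. Such functors invert the
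edges $(A,0)\to(A,1)$. They are therefore the same as functors
$\bar F\colon\Bb\to\Yy$ over $C^\op$ sending all $\Sigma$-edges with target in
$\Aa$ to cartesian edges.

It remains to see that such an $\bar F$ is admissible. Given a $\Sigma$-edge
$\sigma\colon X\to X'$, choose a $\Sigma$-edge $\kappa\colon X'\to X_0$ with
$X_0\in\Aa$. Then $\bar F\kappa$ and $\bar F(\kappa\sigma)$ are cartesian, and
hence so is $\bar F\sigma$.
\end{proof}

\begin{lemma}\label{lem:admissible}
Every $(I,P')$-biadjointable $C$-functor $F\colon\Aa\to\Yy$ is admissible.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $\Sigma$-edge in $\Aa$, given by a morphism
$(c\to b')\to(c\xrightarrow{i}b)$ over $p\colon b'\to b$. Form the pullback
\eqref{eq:square}. The gap map $\delta\colon c\to c'$ lies in $P'\subset I$ and
satisfies $q\delta\simeq\id$. Consider the objects $X=(c=c)$ and
$X'=(c\xrightarrow{\delta}c')$ of $\Aa$. We have $\Sigma$-edges
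\[
\varphi\colon X\to X'\ \text{ over }q,\qquad
\psi\colon X'\to X\ \text{ over }\delta,
\]
with $\psi\varphi\simeq\id$, and both belong to $\Aa$ by (K1).

Lemma~\ref{lem:S} for the pair $(I,P')$ shows that $\psi$ is cartesian in $\Aa$.
Since $\delta\in P'$, the edge $F\psi$ is cartesian, and hence so is $F\varphi$.
As $F$ is left $I$-adjointable, Lemma~\ref{lem:transfer} shows that
$F(i_\sharp\varphi)$ is cartesian. But $i_\sharp\varphi\simeq\sigma$ by
Lemma~\ref{lem:S}.
\end{proof}

\begin{lemma}\label{lem:inherit}
Let $\bar F\colon\Bb\to\Yy$ be admissible. If $\bar F|_\Aa$ is a left
$I$-adjointable $C$-functor, then $\bar F$ is an $(I,P)$-biadjointable
$C$-functor.
\end{lemma}

\begin{proof}
Let $X\to Z$ be a cocartesian edge of $\Bb$. Choose a $\Sigma$-edge $X\to X'$
with $X'\in\Aa$, and complete these two edges to a square as in (F2) with
$X'\to Z'$ cocartesian. Then $X'\to Z'$ lies in $\Aa$, and $Z\to Z'$ is a
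$\Sigma$-edge by (F2). So $\bar F$ sends $X\to X'$ and $Z\to Z'$ to cartesian
edges, and $X'\to Z'$ to a cocartesian edge. By (F2) in $\Yy$, the edge
$\bar FX\to\bar FZ$ is cocartesian. Thus $\bar F$ is a $C$-functor. It is right
$P$-adjointable by (F1).

Now let $i\colon c\to b$ be in $I$, and let $X=(u\to c)$ be an object of
$\Bb(c)$. Factor $u\to b$ as a map $u\to b'$ in $I$ followed by a map
$p\colon b'\to b$ in $P$, and form the pullback \eqref{eq:square}. The induced
map $u\to c'$ lies in $I$ by left cancellability. So $X'=(u\to c')$ belongs to
$\Aa$, and $\beta_{X'}$ is invertible by assumption. We have a $\Sigma$-edge
$\varphi\colon X\to X'$ over $q$, and $i_\sharp\varphi$ is again a
$\Sigma$-edge. Since $\bar F$ sends both to cartesian edges,
Lemma~\ref{lem:transfer} shows that $\beta_X$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The source and target are full subcategories of the categories of admissible
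functors on $\Bb$ and on $\Aa$, by Lemma~\ref{lem:S} and
Lemma~\ref{lem:admissible}, respectively. By Lemma~\ref{lem:inherit}, they
correspond to each other under the equivalence of Lemma~\ref{lem:Kan}.
\end{proof}

\subsection{Proof of the general result}
It remains to iterate the extension step.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Call a suitable pair $(I,P)$ \emph{good} if $\Ss_{I,P}$ is free on $1_a$.
Proposition~\ref{prop:step} says that, under its assumptions, $(I,P)$ is good
whenever $(I,P')$ is. We first record a consequence, for left cancellable wide
subcategories $N\subset N'$ closed under base change:
\begin{equation}\label{eq:star}
\text{if $(N,N)$ is good, then so is $(N',N)$.}\tag{$*$}
\end{equation}
Indeed, $(N,N')$ is good by case (a). We have
$\Ss_{N',N}\simeq\Ss_{N,N'}^\op$, so $(N',N)$ is good by Remark~\ref{rmk:dual}.

Put $Q=I\cap P$, and let $Q_n\subset Q$ consist of the $n$-truncated maps. Each
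$Q_n$ is a left cancellable wide subcategory closed under base change, and for
$n\ge-1$ every section of a map in $Q_n$ lies in $Q_{n-1}$. These statements
follow from the corresponding facts about truncated maps of spaces.

The class $Q_{-2}$ consists of the equivalences, so
$\Ss_{Q_{-2},Q_{-2}}\simeq\Hom_C(-,a)$. This is free by the Yoneda lemma. If
$(Q_{n-1},Q_{n-1})$ is good, then so is $(Q_n,Q_{n-1})$ by \eqref{eq:star}, and
hence so is $(Q_n,Q_n)$ by case (b). Thus all pairs $(Q_n,Q_n)$ are good.

A simplex of $\Ss_{Q,Q}(b)$ involves only finitely many maps of $Q$, so
$\Ss_{Q,Q}=\colim_n\Ss_{Q_n,Q_n}$. A $C$-functor from this colimit to a
$(Q,Q)$-biadjointable $\Yy$ is biadjointable if and only if each of its
restrictions is $(Q_n,Q_n)$-biadjointable, since any given map and object occur
together at some stage. Therefore
\[
\Fun^{Q,Q}(\Ss_{Q,Q},\Yy)\simeq\lim_n\Fun^{Q_n,Q_n}(\Ss_{Q_n,Q_n},\Yy)\simeq\Yy(a),
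\]
and $(Q,Q)$ is good. Finally, $(I,Q)$ is good by \eqref{eq:star}, and so $(I,P)$
is good by case (a).
\end{proof}

\section{Universality of span 2-categories}\label{sec:span}

In this section we deduce Theorem~\ref{thm:A}. Let $I,P\subset E\subset C$ be as
in its statement, so that $(I,P)$ is suitable.

\subsection{Span 2-categories}
We model a 2-category $\bS$ as a bisimplicial space that is a complete Segal
space in each variable and for which $\bS(0,-)$ is constant. Write $\bS_m$ for
the category $\bS(-,m)$, so that $\bS_0$ is the underlying category. The hom
categories are given by
\begin{equation}\label{eq:hom}
\Hom_\Cat\big([m],\HOM_\bS(x,y)\big)\simeq\Hom_{\bS_m}(x,y),
\end{equation}
naturally in $[m]$ and in $y\in\bS_0$, where $\bS_0$ maps to $\bS_m$ by the
degeneracy.\footnote{The functoriality in $y$ described by the right-hand side
is that of the corepresentable 2-functor $H=\HOM_\bS(x,-)$. A natural comparison
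map, which is a pointwise equivalence, is obtained by applying $H$ to hom
categories and evaluating at $\id_x$.}

Unwinding \cite[Definition~5.16]{Hau} and \cite[Construction~4.12]{CLL}, the
2-category in Theorem~\ref{thm:A} is the following.

\begin{definition}
The 2-category $\bS=\SpanTwo$ has as $(n,m)$-simplices the functors
$T\colon\Tw[n]\times\Tw[m]\to C$ that are cartesian in each variable and satisfy
these conditions:
\begin{enumerate}
\item Each $T(-,t)$ sends forward maps to $E$.
\item Each $T(s,-)$ sends backward maps to $P$ and forward maps to $I$.
\item Each $T((k\le k),-)$ is constant.
\end{enumerate}
Thus $\bS_0=\Span(C,E)$, and $h\colon C^\op\to\bS$ is the inclusion of the
backward maps. We write $a$ for $ha$.
\end{definition}

\begin{lemma}\label{lem:hom}
For every $a\in C$ there is an equivalence of $C$-categories
$\HOM_\bS(a,h(-))\simeq\Ss_{I,P}$ that sends $\id_a$ to $1_a$.
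\end{lemma}

\begin{proof}
Fix $m$. The functor $\Hom_{\bS_m}(a,h(-))$ is classified by the left fibration
$(\bS_m)_{a/}\times_{\bS_m}C^\op\to C^\op$. An $n$-simplex of its total category
is a diagram $T\in\bS(1+n,m)$ whose initial vertex is $a$ and whose opposite face
is the image under $h$ of a chain $b_0\leftarrow\dots\leftarrow b_n$. Label the
vertices of $[1+n]$ by $-1,0,\dots,n$. Then $T((k\le l),-)$ is constant at $b_l$
for $k\ge0$, with the forward maps acting as identities. So $T$ amounts to a
diagram of functors $\Tw[m]\to C$ of the form
\[
\begin{tikzcd}
a & U_0\arrow[l]\arrow[d] & U_1\arrow[l]\arrow[d] & \cdots\arrow[l] &
U_n\arrow[l]\arrow[d]\\
& b_0 & b_1\arrow[l] & \cdots\arrow[l] & b_n\arrow[l]
\end{tikzcd}
\]
where $U_l=T((-1\le l),-)$ and the objects $a$ and $b_l$ stand for constant
functors. The conditions on $T$ say that the squares are pullbacks and that each
$U_l$ is an $m$-simplex of $\Span(\Ee_{b_l})$.

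This is precisely an $n$-simplex of the left fibration classifying
$b\mapsto\Hom_\Cat([m],\Ss_{I,P}(b))$. The identification is natural in $[n]$
and $[m]$, and it matches the identity spans. The claim now follows from
\eqref{eq:hom}.
\end{proof}

\begin{lemma}\label{lem:h}
The functor $h\colon C^\op\to\bS$ is $(I,P)$-biadjointable.
\end{lemma}

\begin{proof}
The adjoints are the standard ones, cf.\ \cite[Lemma~12.3]{Hau}. For
$e\colon x\to y$ in $E$, let $e_!$ denote the span $x=x\to y$. Then $e_!e^*$ is
the span $y\leftarrow x\to y$, and $e^*e_!$ is the span
$x\leftarrow x\times_yx\to x$.

If $e\in I$, then $e$ and its diagonal lie in $I$ and define forward 2-morphisms
$e_!e^*\to\id_y$ and $\id_x\to e^*e_!$. Each triangle composite is given by the
diagonal $x\to x\times_yx$ followed by a projection, so it is invertible. Hence
$e_!\dashv e^*$. If $e\in P$, the same maps define backward 2-morphisms and give
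$e^*\dashv e_!$.

It remains to see that the Beck--Chevalley maps, and then the double
Beck--Chevalley maps, are invertible. This can be checked after applying the
2-functors $\HOM_\bS(a,-)$ for all $a$, where it holds by Lemmas~\ref{lem:hom}
and~\ref{lem:S}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The functor $h$ is essentially surjective by construction and biadjointable by
Lemma~\ref{lem:h}. By Lemma~\ref{lem:hom} and Theorem~\ref{thm:free}, the functor
$\HOM_\bS(a,h(-))$ is free on $\id_a$ for every $a\in C$. Hence $h$ is universal
by Proposition~\ref{prop:recognition}.\qed

\end{document}
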